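\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,stmaryrd,booktabs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\free}{\mathrm{free}}
\newcommand{\wid}{\mathsf{width}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\form}[1]{\llbracket #1\rrbracket}
\newcommand{\rd}[1]{\widehat{#1}}
\newcommand{\rarrstar}{\stackrel{*}{\rightarrow}}
\newcommand{\pushdown}{P{\downarrow}}
\newcommand{\pushup}{P{\uparrow}}
\newcommand{\splitdown}{S{\downarrow}}
\newcommand{\splitup}{S{\uparrow}}

\title[Optimally Rewriting Formulas: A Short Proof]{Optimally Rewriting Formulas and Database Queries: A Short Proof via a Compositional Invariant}
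\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cost of evaluating a first-order formula bottom-up is governed by its \emph{width}, the largest number of variables that are free in one subformula. Chen and Mengel showed that the width of a positive formula can be minimized with respect to the standard rules for moving quantifiers, in polynomial time relative to an oracle for optimal tree decompositions. Their proof rests on termination, confluence and monotonicity results for quotient rewriting systems. We give a short, self-contained proof of the same theorem that uses no rewriting theory. One bottom-up pass assigns to each formula a tree of quantifier blocks. No rule changes this tree, and the treewidths of its blocks give a lower bound on width that variable elimination attains.
\end{abstract}

\maketitle

\section{Introduction}

A first-order formula can be evaluated on a finite structure by computing one relation for each subformula. The largest arity that arises is the \emph{width} of the formula, and it appears in the exponent of the running time. One would therefore like to replace a query by an equivalent query of least width. No algorithm does this, even for positive formulas~\cite{BC14}, so it is natural to ask how much can be achieved by the usual syntactic transformations.

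Chen and Mengel~\cite{CM26} answered this question for the rules that regroup conjunctions and disjunctions and that reorder, rename, move, split and remove quantifiers. Their main theorem gives an algorithm that finds a formula of least width among those connected to a given positive formula by these rules. Apart from the computation of tree decompositions, it takes polynomial time.

Their proof works with two rewriting systems on equivalence classes of formulas. Each is shown to terminate, by its own potential function. An analysis of rule applicability transfers normal forms from the first system to the second. The second is shown to be locally confluent, hence confluent by Newman's Lemma, and its steps are shown not to increase the least width of a class. Finally, tree decompositions are used to minimize width inside a class.

In this article we prove the theorem without comparing rewriting sequences. We define objects called \emph{forms}, which are nested blocks of quantifiers, and we interpret $\wedge$, $\vee$, $\exists x$ and $\forall x$ as operations on forms. Every rule then becomes an \emph{identity} between operations. So all formulas connected by the rules have the same form, and it suffices to bound the width of a single formula from below in terms of its own form. This is a structural induction. The termination arguments, the applicability analysis and the confluence proof are no longer needed, and monotonicity reduces to two short lemmas about the operations.

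\subsection*{Related work}
The theorem is due to Chen and Mengel, and theirs is the only earlier proof that we know of. Chen, Mogavero and Thompson~\cite{CMT26} build on it to show that the rules achieve the least width of any logically equivalent formula when the input is a self-join-free quantified conjunctive query.

Several of our ingredients are taken from earlier work, although we prove everything that we use. The blocks of a form correspond to the regions of~\cite{CM26}, and we attach the same hypergraphs to them. Lemma~\ref{lem:join} is the counterpart of \cite[Theorem~9.1]{CM26}. Lemma~\ref{lem:eliminate} is bucket elimination~\cite{Dechter99}; it plays the role of the constructive half of \cite[Theorem~8.2]{CM26}. For conjunctive queries, the link between width and treewidth goes back to~\cite{KV00,DKV02}. Adler and Weyer~\cite{AW12} and Chen~\cite{Chen17} extended treewidth to first-order formulas. Chen's \emph{thickness} is close to our measure: it is also computed from the treewidths of nested blocks, but after a normalization that uses distributivity.

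Driving quantifiers inward is known as miniscoping~\cite{NW01}. Replacing a confluence proof by an interpretation of terms, from which normal forms are read back, is the method of normalization by evaluation~\cite{BS91,CD97}. Our contribution is an interpretation of the quantifiers (Section~\ref{subsect:quantifiers}) for which both the identities and the width bound can be checked directly.

\section{Preliminaries}

A \emph{pfo-formula} (positive first-order formula) is built from relational atoms using binary $\wedge$ and $\vee$ and the quantifiers $\exists$ and $\forall$. All formulas below are pfo-formulas. We write $\free(\phi)$ for the set of free variables of $\phi$, and $\wid(\phi)$ for the largest value of $|\free(\psi)|$ on a subformula $\psi$ of $\phi$. For a finite, possibly empty set $X$ of variables, $\exists X$ abbreviates the quantification of its elements in some order. The \emph{dual} of a definition or statement exchanges $\exists$ with $\forall$ and $\wedge$ with $\vee$. Of two dual statements we prove only one.

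\subsection{Hypergraphs and tree decompositions}

A \emph{hypergraph} $H$ is a finite set of finite sets, its \emph{edges}; their elements are its \emph{vertices}. A \emph{tree decomposition} of $H$ is a tree whose nodes carry sets of vertices, called \emph{bags}, such that each edge lies inside a bag and, for each vertex, the nodes whose bags contain it form a connected subtree. Its \emph{bagsize} is the size of a largest bag. Let $\beta(H)$ be the least bagsize of a tree decomposition of $H$; this is the treewidth of $H$ plus one. A decomposition of bagsize $\beta(H)$ has \emph{minimum width}. As in~\cite{CM26}, decompositions supplied by an oracle are taken to have size polynomial in $H$.

By intersecting all bags with the vertex set of $H'$, one sees that
\begin{equation}\label{eq:cover}
\beta(H')\le\beta(H)\quad\text{if each edge of $H'$ is contained in an edge of $H$.}
\end{equation}

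\section{Rewriting rules}

The rules of~\cite{CM26} are the following ones and their duals. Each may be applied to any subformula.

\begin{center}
\begin{tabular}{lll}
\toprule
$A$ & associativity & $\phi\wedge(\psi\wedge\chi)\to(\phi\wedge\psi)\wedge\chi$, and conversely\\
$C$ & commutativity & $\phi\wedge\psi\to\psi\wedge\phi$\\
$O$ & reordering & $\exists x\exists y\,\phi\to\exists y\exists x\,\phi$\\
$\pushdown$ & pushdown & $\exists x(\phi\wedge\psi)\to(\exists x\,\phi)\wedge\psi$, if $x\notin\free(\psi)$\\
$\pushup$ & pushup & the converse of $\pushdown$\\
$N$ & renaming & $\exists x\,\phi\to\exists y\,\phi[y/x]$, if $y\notin\free(\phi)$\\
\midrule
$\splitdown$ & splitdown & $\exists x(\phi\vee\psi)\to(\exists x\,\phi)\vee(\exists x\,\psi)$\\
$\splitup$ & splitup & the converse of $\splitdown$\\
$M$ & removal & $\exists x\,\phi\to\phi$, if $x\notin\free(\phi)$\\
\bottomrule
\end{tabular}
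\end{center}

\noindent
Here $\phi[y/x]$ results from writing $y$ for the free occurrences of $x$; as usual, none of them may be captured. All rules preserve the set of free variables.

Let $\A$ be the set of all the rules, and let $\T$ consist of the first six. We write $\phi\rarrstar\psi$ if a sequence of zero or more $\A$-steps leads from $\phi$ to $\psi$, and $\phi\approx\psi$ if a sequence of $\T$-steps does. Since $\T$-steps can be undone by $\T$-steps, $\approx$ is an equivalence relation. Finally, $[\phi]_\A$ is the class of $\phi$ under the equivalence relation generated by $\rarrstar$. Thus, in passing to an element of $[\phi]_\A$, one may also use removal backwards.

\section{Main theorem and roadmap}

We prove the following result, which is \cite[Theorem~4.1]{CM26}.

\begin{theorem}[Main theorem]\label{thm:main}
From a pfo-formula $\phi$ one can compute an element of $[\phi]_\A$ of minimum width. Relative to an oracle that returns minimum width tree decompositions, the computation takes polynomial time.
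\end{theorem}

In Section~\ref{sect:forms} we assign to each formula $\phi$ a \emph{form} $\form{\phi}$, and to each form $F$ a number $w(F)$, its \emph{weight}. The three sections after it prove the following statements, in order.

\begin{theorem}\label{thm:invariance}
If $\psi\in[\phi]_\A$, then $\form{\psi}=\form{\phi}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Relative to the oracle, one can compute from $\phi$ in polynomial time a formula $\phi^+$ with $\phi\rarrstar\phi^+$ and $\wid(\phi^+)\le w(\form{\phi})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every formula $\psi$ satisfies $w(\form{\psi})\le\wid(\psi)$.
\end{theorem}

An example indicates what forms and weights will look like.

\begin{example}
The sentence $\phi=\exists u\exists v\forall y\exists z\,(R(u,y)\wedge S(y,z)\wedge T(z,v))$ has width~$4$. Its form is built from the inside out. The block that starts at $\exists z$ consists of two parts that $z$ does not link, namely $R(u,y)$ and $\exists z(S(y,z)\wedge T(z,v))$, so $\forall y$ is split over these parts. Neither $\exists v$ nor $\exists u$ meets a disjunction, so both stay in front. Written as a formula, $\form{\phi}$ is
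\[
\exists u\exists v\,\bigl((\forall y\,R(u,y))\wedge\forall y\exists z\,(S(y,z)\wedge T(z,v))\bigr).
\]
Each block has a hypergraph, with one edge for each of its members and one for its own free variables. The block of $\exists z$ gives the triangle with edges $\{y,z\}$, $\{z,v\}$, $\{y,v\}$, for which $\beta=3$. The other blocks have $\beta\le2$. So the weight is $3$, and this is the least width in $[\phi]_\A$.
\end{example}

\begin{proof}[Proof of the main theorem]
Output the formula $\phi^+$ of Theorem~\ref{thm:upper}. It lies in $[\phi]_\A$, and for each $\psi\in[\phi]_\A$ the three theorems give
\[
\wid(\phi^+)\le w(\form{\phi})=w(\form{\psi})\le\wid(\psi).
\]
Without the oracle, the tree decompositions can be found by exhaustive search.
\end{proof}

\section{Forms}\label{sect:forms}

\subsection{Forms and their pairs}

There are three disjoint kinds of \emph{forms}: atoms, $\exists$-forms and $\forall$-forms. The last two are defined inductively. For $Q\in\{\exists,\forall\}$, a \emph{$Q$-pair} $(X,\Gamma)$ consists of
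\begin{itemize}
\item a nonempty finite multiset $\Gamma$ of forms, its \emph{members}, none of which is a $Q$-form;
\item a set $X$ of variables, each of which is free in some member.
\end{itemize}
Members are always counted with multiplicity. A $Q$-pair denotes a form $Q(X,\Gamma)$. The \emph{trivial} pair $(\emptyset,\{G\})$ denotes $G$ itself. Every other $Q$-pair denotes a new form, and these are the \emph{$Q$-forms}. In both cases
\[
\free(Q(X,\Gamma))=\bigcup_{G\in\Gamma}\free(G)\setminus X.
\]
One should think of $\exists(X,\Gamma)$ as $\exists X\bigwedge\Gamma$, and of $\forall(X,\Gamma)$ as $\forall X\bigvee\Gamma$.

The variables in $X$ are bound, and we identify forms that differ only in the names of bound variables. Whenever we write a form as $Q(X,\Gamma)$, we choose the names in $X$ to differ from all other variables under discussion.

Up to this choice, \emph{every form $F$ is denoted by exactly one $\exists$-pair and by exactly one $\forall$-pair}. Indeed, the $Q$-pair of $F$ is the pair that introduced $F$ if $F$ is a $Q$-form, and it is $(\emptyset,\{F\})$ otherwise. So an operation on $\exists$-pairs, or on $\forall$-pairs, is an operation on all forms.

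\subsection{Connectives}

Writing $+$ for the sum of multisets, define
\[
\exists(X,\Gamma)\sqcap\exists(Y,\Delta)=\exists(X\cup Y,\Gamma+\Delta),\qquad
\forall(X,\Gamma)\sqcup\forall(Y,\Delta)=\forall(X\cup Y,\Gamma+\Delta).
\]
By the naming convention, no variable of $X$ is free in a member of $\Delta$, and no variable of $Y$ is free in a member of $\Gamma$. Both operations are associative and commutative.

Let $G$ be a form with $\forall$-pair $(X,\Gamma)$. Call two members adjacent if some variable of $X$ is free in both. Let $\Gamma_1,\dots,\Gamma_k$ be the connected components of this graph, and let $X_i$ consist of the variables of $X$ that are free in a member of $\Gamma_i$. The forms $G_i=\forall(X_i,\Gamma_i)$ are the \emph{disjuncts} of $G$. Each variable of $X$ lies in exactly one $X_i$, and $\sqcup$ creates no new adjacencies. Hence:
\begin{enumerate}
\item[(D1)] $G=G_1\sqcup\dots\sqcup G_k$;
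\item[(D2)] the disjuncts of $F\sqcup G$ are those of $F$ together with those of $G$.
\end{enumerate}
We call $G$ a \emph{disjunction} if $k\ge2$. Every form $F\sqcup G$ is a disjunction, and every disjunction is a $\forall$-form. \emph{Conjuncts} and \emph{conjunctions} are defined dually.

\subsection{Quantifiers}\label{subsect:quantifiers}

Let $x$ be a variable and let $F$ be a form with $\exists$-pair $(X,\Gamma)$, where $x\notin X$. We define the form $\E_xF$ by three cases.
\begin{description}
\item[Remove] If $x$ is free in no member of $\Gamma$, then $\E_xF=F$.
\item[Split] Suppose that $x$ is free in exactly one member $G$ of $\Gamma$, and that $G$ is a disjunction, with disjuncts $G_1,\dots,G_k$. Then $\E_xF=\exists(X,\Gamma')$, where $\Gamma'$ is $\Gamma$ with $G$ replaced by
\[
G'=\E_xG_1\sqcup\dots\sqcup\E_xG_k.
\]
\item[Bind] Otherwise, $\E_xF=\exists(X\cup\{x\},\Gamma)$.
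\end{description}
This is a recursion on the \emph{size} of $F$, by which we mean its number of atom occurrences. By induction along the recursion, $\E_xF$ has the same size as $F$, and $\free(\E_xF)=\free(F)\setminus\{x\}$. In the split case, in particular,
\begin{equation}\label{eq:stable}
\text{$G'$ is again a disjunction, and }\free(G')=\free(G)\setminus\{x\},
\end{equation}
so $(X,\Gamma')$ is indeed an $\exists$-pair. The operation $\U_x$ is the dual of $\E_x$.

The \emph{form of a formula} is now given by $\form{\alpha}=\alpha$ for atoms $\alpha$, and by
\begin{align*}
\form{\phi\wedge\psi}&=\form{\phi}\sqcap\form{\psi}, & \form{\exists x\,\phi}&=\E_x\form{\phi},\\
\form{\phi\vee\psi}&=\form{\phi}\sqcup\form{\psi}, & \form{\forall x\,\phi}&=\U_x\form{\phi}.
\end{align*}
Note that $\free(\form{\phi})=\free(\phi)$.

\subsection{Weight}

The \emph{hypergraph} of a pair $(X,\Gamma)$ that denotes $F$ is
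\[
H(X,\Gamma)=\{\free(G)\mid G\in\Gamma\}\cup\{\free(F)\}.
\]
The \emph{weight} of an atom $\alpha$ is $w(\alpha)=|\free(\alpha)|$, and that of a $Q$-form $F=Q(X,\Gamma)$ is
\begin{equation}\label{eq:weight}
w(F)=\max\Bigl(\beta(H(X,\Gamma)),\ \max_{G\in\Gamma}w(G)\Bigr).
\end{equation}
In either case the weight is at least the number of free variables. So \eqref{eq:weight} also holds for the trivial pair $(\emptyset,\{F\})$, whose only edge is $\free(F)$. We may therefore compute the weight of any form from either of its two pairs.

\section{Invariance}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Replacing a subformula by one with the same form does not change the form of the whole formula. So it suffices to show that the two sides of each rule have the same form; converse rules need no separate check. For $A$ and $C$ this holds because $\sqcap$ is associative and commutative. For $M$ it is the remove case.

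\smallskip
($N$): The operations treat all variable names alike. Hence $\form{\phi[y/x]}=\form{\phi}[y/x]$, by induction on $\phi$, and $\E_y(\form{\phi}[y/x])=(\E_x\form{\phi})[y/x]$. The last form is $\E_x\form{\phi}$, in which $x$ is not free.

\smallskip
($\pushdown$): We show that $\E_x(F\sqcap G)=(\E_xF)\sqcap G$ when $x\notin\free(G)$. The $\exists$-pair of $F\sqcap G$ extends that of $F$ by new bound variables and by members in which $x$ is not free. These affect neither which case defines $\E_x$ nor the change that this case makes to the pair.

\smallskip
($\splitdown$): Every form $G$, with disjuncts $G_1,\dots,G_k$, satisfies
\[
\E_xG=\E_xG_1\sqcup\dots\sqcup\E_xG_k.
\]
This is trivial if $k=1$, and it is (D1) if $x\notin\free(G)$. Otherwise $G$ is a disjunction, its $\exists$-pair is $(\emptyset,\{G\})$, and the equation is the split case. Applying it to $F\sqcup G$, to $F$ and to $G$, we obtain $\E_x(F\sqcup G)=\E_xF\sqcup\E_xG$ from (D2).

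\smallskip
($O$): We show that $\E_y\E_xF=\E_x\E_yF$ for $x\ne y$, by induction on the size of $F=\exists(X,\Gamma)$. The case that applies to $y$ depends only on which members have $y$ free and which members are disjunctions. By \eqref{eq:stable}, applying $\E_x$ first alters neither. The same holds with $x$ and $y$ exchanged. So, whichever operation comes first, each falls under the same case and, if it splits, acts at the same position of $\Gamma$.

Each operation either does nothing, adds its variable to $X$, or replaces one member. Two such changes commute, except possibly when both replace the same member $G$. In that event let $G_1,\dots,G_k$ be the disjuncts of $G$. By the identity for $\splitdown$, the two orders replace $G$ by
\[
\E_y\E_xG_1\sqcup\dots\sqcup\E_y\E_xG_k
\qquad\text{and}\qquad
\E_x\E_yG_1\sqcup\dots\sqcup\E_x\E_yG_k,
\]
respectively. These forms are equal by induction.
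\end{proof}

\section{From tree decompositions to rewritings}

In this section we rewrite a formula into its form, and then rewrite each block along a tree decomposition.

The \emph{reading} $\rd{F}$ of a form $F$ is the following formula. An atom is its own reading. For an $\exists$-form $F=\exists(X,\{G_1,\dots,G_m\})$ we put
\[
\rd{F}=\exists X\,(\rd{G_1}\wedge\dots\wedge\rd{G_m}),
\]
and dually for a $\forall$-form. This equation holds for trivial pairs too. The choices of order, bracketing and bound names change $\rd{F}$ only up to $\approx$, so they will not matter.

\begin{lemma}\label{lem:reach}
Every formula $\phi$ satisfies $\phi\rarrstar\rd{\form{\phi}}$.
\end{lemma}

\begin{proof}
By induction on $\phi$ and duality, it suffices to show for all forms $F$ and $G$ that
\[
\text{(a)}\quad\rd{F}\wedge\rd{G}\approx\rd{F\sqcap G},
\qquad\qquad
\text{(b)}\quad\exists x\,\rd{F}\rarrstar\rd{\E_xF}.
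\]
For (a), pull the two quantifier prefixes out of the conjunction using $\pushup$ and $C$.

We prove (b) by induction on the size of $F$. The remove case is rule $M$. In the bind case, $\exists x\,\rd{F}$ is itself a reading of $\E_xF$. In the split case, $x$ is free only in the member $G$, so the rules $O$, $A$, $C$ and $\pushdown$ move $\exists x$ directly in front of $\rd{G}$. There we continue with
\[
\exists x\,\rd{G}\ \approx\ \exists x\bigvee_{i=1}^k\rd{G_i}\ \rarrstar\ \bigvee_{i=1}^k\exists x\,\rd{G_i}\ \rarrstar\ \bigvee_{i=1}^k\rd{\E_xG_i}\ \approx\ \rd{G'}.
\]
The four steps use, in turn, (D1) with the dual of (a), rule $\splitdown$, the induction hypothesis, and the dual of (a).
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $\psi=\exists X(\psi_1\wedge\dots\wedge\psi_m)$, where each variable of $X$ is free in some $\psi_i$. Given $\psi$ and a tree decomposition of $\{\free(\psi_1),\dots,\free(\psi_m),\free(\psi)\}$ of bagsize at most $b$, one can compute in polynomial time a formula $\psi^+\approx\psi$, of the same length as $\psi$, with
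\[
\wid(\psi^+)\le\max(b,\wid(\psi_1),\dots,\wid(\psi_m)).
\]
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $X=\emptyset$, take $\psi^+=\psi$: each subformula either lies inside some $\psi_i$ or has its free variables in $\free(\psi)$, which is contained in a bag.

Otherwise, root the tree at a bag containing $\free(\psi)$. For each vertex $v$, let $t_v$ be the highest node whose bag contains $v$; this is the root if $v\notin X$. Choose $x\in X$ with $t_x$ as deep as possible, and let $\chi$ be the conjunction of those $\psi_i$ in which $x$ is free.

We claim that $\free(\chi)$ lies in the bag of $t_x$. Each $v\in\free(\chi)$ occurs together with $x$ in the bag of some node $s$. Both $t_x$ and $t_v$ lie on the path from $s$ to the root, and $t_v$ is no deeper than $t_x$. So $t_x$ lies on the path from $s$ to $t_v$, and its bag contains $v$.

By the claim, $\exists x\,\chi$ obeys the required width bound. Using $O$, $A$, $C$ and $\pushdown$, take $x$ out of the prefix and replace the $\psi_i$ in which $x$ is free by the single formula $\exists x\,\chi$. Again by the claim, deleting $x$ from all bags gives a tree decomposition for the new list of formulas, and the induction hypothesis applies. There are $|X|$ rounds, each of which takes polynomial time and only rearranges symbols.
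\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $\form{\phi}$ and its reading. Treat the $\exists$-forms and $\forall$-forms $F=Q(X,\Gamma)$ that occur in $\form{\phi}$ from the inside out. When $F$ is reached, the reading of each member $G$ has been rewritten into a formula with free variables $\free(G)$ and width at most $w(G)$; for atoms this holds from the start. Ask the oracle for a minimum width tree decomposition of $H(X,\Gamma)$, and apply Lemma~\ref{lem:eliminate} or its dual. By \eqref{eq:weight}, the result has width at most $w(F)$. In the end we have a formula $\phi^+$ of width at most $w(\form{\phi})$, and $\phi\rarrstar\rd{\form{\phi}}\approx\phi^+$ by Lemma~\ref{lem:reach}.

For the running time, let $n$ be the length of $\phi$. Every form that arises uses each atom occurrence of $\phi$ at most once. Each of its bound variables occurs in an atom, and each nontrivial pair binds a variable or has at least two members. So the form can be written with $O(n)$ symbols. An evaluation of $\E_x$ or $\U_x$ makes fewer than $2n$ calls in total, since a split passes disjoint sets of atom occurrences to at least two recursive calls. Apart from recursing, a call only computes free variables and connected components and merges pairs. Hence $\form{\phi}$ is computed in polynomial time. It is followed by $O(n)$ applications of Lemma~\ref{lem:eliminate} to formulas with $O(n)$ symbols.
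\end{proof}

\section{Monotonicity}

It remains to show that weight grows no faster under the operations on forms than width does under connectives and quantifiers.

\begin{lemma}\label{lem:join}
For all forms $F$ and $G$,
\[
w(F\sqcap G)=\max\bigl(w(F),\,w(G),\,|\free(F)\cup\free(G)|\bigr),
\]
and likewise for $\sqcup$.
\end{lemma}

\begin{proof}
Let $(X,\Gamma)$ and $(Y,\Delta)$ be the $\exists$-pairs of $F$ and $G$, with hypergraphs $H_1$ and $H_2$. Put $H=H(X\cup Y,\Gamma+\Delta)$ and $B=\free(F)\cup\free(G)$. By \eqref{eq:weight}, it suffices to show that $\beta(H)=\max(\beta(H_1),\beta(H_2),|B|)$.

($\ge$): The set $B$ is an edge of $H$, and each edge of $H_1$ or $H_2$ is contained in an edge of $H$. Apply \eqref{eq:cover}.

($\le$): Take minimum width tree decompositions of $H_1$ and $H_2$. Add a node with bag $B$, and join it to a bag containing $\free(F)$ in the first and to a bag containing $\free(G)$ in the second. Every edge of $H$ now lies in a bag. A variable of $X\cup Y$ occurs in only one of the two decompositions, and not in $B$. Any other vertex lies in $B$, and also in the attaching bag of each decomposition in which it occurs. So we have a tree decomposition of $H$.
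\end{proof}

\begin{lemma}\label{lem:quantify}
For all forms $F$ and variables $x$, we have $w(\E_xF)\le w(F)$, and likewise for $\U_x$.
\end{lemma}

\begin{proof}
We use induction on the size of $F$, and compute both weights from $\exists$-pairs. In each of the three cases, the hypergraph changes at most by the deletion of $x$ from some edges. By \eqref{eq:cover}, its value $\beta$ does not increase. A member changes only in the split case, where $G$ becomes $G'$. There, (D1), repeated use of Lemma~\ref{lem:join}, and the induction hypothesis give
\[
w(G')=\max\Bigl(\max_i w(\E_xG_i),\,|\free(G)\setminus\{x\}|\Bigr)
\le\max\Bigl(\max_i w(G_i),\,|\free(G)|\Bigr)=w(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use induction on $\psi$. For an atom, weight and width agree. If $\psi$ is $\psi_1\wedge\psi_2$ or $\psi_1\vee\psi_2$, then Lemma~\ref{lem:join} gives
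\[
w(\form{\psi})\le\max\bigl(\wid(\psi_1),\,\wid(\psi_2),\,|\free(\psi)|\bigr)=\wid(\psi).
\]
If $\psi$ is $\exists x\,\psi_1$ or $\forall x\,\psi_1$, then Lemma~\ref{lem:quantify} gives $w(\form{\psi})\le w(\form{\psi_1})\le\wid(\psi_1)=\wid(\psi)$.
\end{proof}

\section{Conclusion}

The least width in $[\phi]_\A$ equals $w(\form{\phi})$, and it is reached from $\phi$ by applying rules in their stated direction. The oracle is consulted only on hypergraphs whose treewidth is below this value. With Bodlaender's algorithm~\cite{Bodlaender96} in place of the oracle, we thus recover the observation of~\cite{CM26} that minimization is fixed-parameter tractable in the optimal width. Theorem~\ref{thm:invariance} and Lemma~\ref{lem:reach} also show that the form is a complete invariant: $\psi\in[\phi]_\A$ holds exactly when $\form{\psi}=\form{\phi}$.

Chen and Mengel ask what happens when the distributive laws are added to the rules. Our argument does not answer this, since distributivity duplicates atoms and so changes the form. It would be interesting to find an interpretation that satisfies these laws as well and still admits analogues of Lemmas~\ref{lem:join} and~\ref{lem:quantify}.

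\begin{thebibliography}{CMT26}

\bibitem[AW12]{AW12}
I.~Adler and M.~Weyer.
Tree-width for first order formulae.
\emph{Logical Methods in Computer Science}, 8(1), 2012. arXiv:1203.3814.

\bibitem[BC14]{BC14}
S.~Bova and H.~Chen.
The complexity of width minimization for existential positive queries.
In \emph{Proceedings of ICDT}, 2014.

\bibitem[Bod96]{Bodlaender96}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing}, 25(6):1305--1317, 1996.

\bibitem[BS91]{BS91}
U.~Berger and H.~Schwichtenberg.
An inverse of the evaluation functional for typed $\lambda$-calculus.
In \emph{Proceedings of LICS}, 1991.

\bibitem[CD97]{CD97}
T.~Coquand and P.~Dybjer.
Intuitionistic model constructions and normalization proofs.
\emph{Mathematical Structures in Computer Science}, 7(1):75--94, 1997.

\bibitem[Che17]{Chen17}
H.~Chen.
The tractability frontier of graph-like first-order query sets.
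\emph{Journal of the ACM}, 64(4), 2017. arXiv:1407.3429.

\bibitem[CM26]{CM26}
H.~Chen and S.~Mengel.
Optimally rewriting formulas and database queries: A confluence of term rewriting, structural decomposition, and complexity.
\emph{Logical Methods in Computer Science}, 22(2), article~6, 2026. arXiv:2411.10229.

\bibitem[CMT26]{CMT26}
H.~Chen, F.~Mogavero, and S.~M. Thompson.
Tight width minimisation of self-join-free quantified conjunctive queries.
arXiv:2611.20845, 2026.

\bibitem[Dec99]{Dechter99}
R.~Dechter.
Bucket elimination: A unifying framework for reasoning.
\emph{Artificial Intelligence}, 113:41--85, 1999.

\bibitem[DKV02]{DKV02}
V.~Dalmau, P.~G. Kolaitis, and M.~Y. Vardi.
Constraint satisfaction, bounded treewidth, and finite-variable logics.
In \emph{Proceedings of CP}, 2002.

\bibitem[KV00]{KV00}
P.~G. Kolaitis and M.~Y. Vardi.
Conjunctive-query containment and constraint satisfaction.
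\emph{Journal of Computer and System Sciences}, 61(2):302--332, 2000.

\bibitem[NW01]{NW01}
A.~Nonnengart and C.~Weidenbach.
Computing small clause normal forms.
In \emph{Handbook of Automated Reasoning}. Elsevier and MIT Press, 2001.

\end{thebibliography}

\end{document}
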